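# On the Quasi-Static Limit of Brane World Cosmological Perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the scalar cosmological perturbations of the Dvali-Gabadadze-Porrati (DGP) brane world, keeping the full 5D bulk. We first write the boundary condition for Mukohyama's master variable as a wave equation along the brane, valid for arbitrary matter and on both branches. For dust and a non-negative tension on the normal branch, we prove that there is a unique growing mode with no incoming radiation, defined from the Big Bang onward. We then show that this mode obeys an ordinary differential equation on the brane, up to an error that we bound uniformly in wavenumber and time. This proves the quasi-static approximation: its relative error on the density contrast is $O(a/kr_c)$, and this rate is sharp. We also obtain the second order correction to that approximation, and the convergence of the density contrast to that of general relativity, uniformly in $k$, when the crossover scale $r_c$ goes to infinity.

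## 1 Introduction

Brane worlds give modifications of gravity that follow from a covariant action and can be carried through to cosmological predictions. In the Randall-Sundrum model [1] the modification appears at short distances. In the DGP model [2] it appears beyond a crossover scale $r_c$, and the cosmological solutions fall into two branches [3]. The self-accelerating branch contains a ghost [4], while the normal branch has become a benchmark for tests of gravity with large scale structure (see e.g. [5]). These tests rest on the growth of perturbations. That growth is not governed by a closed local system on the brane, because the bulk acts back on matter through the Weyl fluid.

The scalar perturbations of the bulk reduce to a wave equation for one master variable [6, 7]. Deffayet [8] derived the boundary condition on the brane for an adiabatic perfect fluid. In the DGP model it contains up to four time derivatives. He showed that such conditions give a well posed problem for a simplified bulk equation, and later [9] for the master equation itself, mode by mode and on compact domains. These arguments control neither the dependence on the wavenumber $k$ nor the neighbourhood of the Big Bang. He also showed that the linearized equations reduce to the 4D ones as $r_c\to\infty$ [10].

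Predictions are made in practice with the quasi-static equations of Lue, Scoccimarro and Starkman [11] and of Koyama and Maartens [12]. In [12] they are obtained by discarding the time derivatives of the master variable. They have been compared with scaling solutions [13], with a closed system for a marginally closed universe [14], and with numerical solutions of the 5D problem [15, 16]. Their first order correction in $aH/k$ was computed in [16, 17]. To our knowledge, however, no bound on their error has been derived. Discarding time derivatives is not obviously harmless: each mode starts outside the horizon, and as it enters it can excite waves both along the brane and in the bulk.

Our purpose is to control the exact 5D solution for all $k$, starting at the Big Bang. We treat the normal branch with dust and tension, the setting of the normal branch computations in [15, 16]. The main result is the set of bounds (23)–(26), which give the density contrast, the Weyl density and the metric potentials through second order in $aH/k$ with a proved remainder. The methods are classical ones: energy estimates for dynamical boundary conditions (see e.g. [18]) and boundary layer expansions [19]. What makes them work here is a weighted energy that decreases throughout the cosmological evolution.

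The rest of this section fixes the background and our conventions. Section 2 gives the boundary condition and the form of the equations that we use. Section 3 contains the energy estimate and the definition of the growing mode. In section 4 we state and derive the error bounds, and apply them to the quasi-static and 4D limits. Background relations, the existence proof and the boundary layer expansion are in the appendices.

### 1.1 Model and cosmological background

The bulk metric and the trajectory of the $Z_2$ symmetric brane are

$$ds^2=-du\,dv+v^2d\vec x^{\,2},\qquad v_{(b)}=a(t),\qquad \dot u_{(b)}=1/\dot a .\tag{1}$$

A dot is a cosmic time derivative, a prime is a normal derivative into the bulk, and $(b)$ denotes a value on the brane. One has $v'=\epsilon Ha$, with $\epsilon=-1$ on the normal branch and $\epsilon=+1$ on the self-accelerating one. With $\kappa^2=8\pi G$, $r_c=\kappa_{(5)}^2/2\kappa^2$ and tension $\sigma$, the Friedmann equation is $H^2-\epsilon H/r_c=\kappa^2(\rho+\sigma)/3$. We define

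$$N=1-2\epsilon Hr_c,\qquad \nu=\frac{\dot N}{HN},\qquad c^2=1+\frac\nu3,\qquad \beta=Nc^2 .\tag{2}$$

The last function is the $\beta$ of [11, 12].

Except in subsection 2.1, we take $\epsilon=-1$, $\sigma\ge0$ and pressureless matter. We use the conformal time $\eta$ measured from the Big Bang, $\tau=\ln a$ and ${\cal H}=aH$. We also set

$$\mu=\kappa^2\rho a^3,\quad f=\frac{\rho}{\rho+\sigma},\quad \bar a=af^{1/3},\quad \lambda=\frac{aN}{r_c}=2{\cal H}+\frac a{r_c},\quad x=\frac\lambda k,\quad m=\min(1,x).\tag{3}$$

Here $\mu$ is constant, and $\bar a$ follows $a$ until the tension dominates and then saturates. A mode has $x\ll1$ when its wavelength is short compared with both $H^{-1}$ and $r_c$.

### 1.2 Conventions for estimates

We fix any $s_0>0$ and consider the times $0<\eta\le\eta_1$, where $\eta_1$ is such that $Hr_c\ge s_0$ throughout. If $\sigma>0$ and $s_0$ is below the late time limit of $Hr_c$, this covers the entire history of the brane.

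The constants $C$, and those implied by $O(\cdot)$, depend only on $s_0$ and on an exponent $n$ introduced in section 4. **They do not depend on $k$, time, $\eta_1$, $r_c$, $\mu$ or $\sigma$.** We write $X\asymp Y$ when $X=O(Y)$ and $Y=O(X)$. We call ${\cal B}$ the class of functions of $(\tau,k)$ that are $O(1)$ together with each of their $\tau$ derivatives, with constants that may depend on the order of the derivative.

## 2 Master equation and boundary condition on the brane

For a Fourier mode with $k>0$, the master variable obeys [6, 8]

$$\Omega_{uv}-\frac3{2v}\Omega_u+\frac{k^2}{4v^2}\Omega=0 .\tag{4}$$

We write the induced metric as $-(1+2\Phi)dt^2+a^2(1-2\Psi)d\vec x^{\,2}$. The matter perturbations $\delta\rho$, $\delta q$, $\delta\pi$ are defined as in [8].

### 2.1 Boundary condition for arbitrary matter

Section 5.1.2 of [8] expresses $\Phi$, $\Psi$ and the perturbations of the effective brane source in terms of $\Omega$. Let $U=\Omega/v$ and $y_b=-\kappa_{(5)}^2a^2\delta\pi_{\rm eff}/2$. On the brane those relations read

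$$\begin{aligned}
\Psi&=-\frac{k^2U}{6a^2}+\frac H2(\dot U-\epsilon U')+\epsilon Hy_b,\\
\Phi&=-\frac{k^2U}{3a^2}-\frac{\ddot U}2+\frac\epsilon2\Big(\frac{\dot H}H-H\Big)U'-\epsilon\Big(H+\frac{\dot H}H\Big)y_b,\\
U'&=2y_b-\frac{\kappa_{(5)}^2a^2}{k^2}(\delta\rho_{\rm eff}-3H\delta q_{\rm eff}).
\end{aligned}\tag{5}$$

In the DGP model the effective source is $T_{\mu\nu}-\sigma g_{\mu\nu}-G_{\mu\nu}/\kappa^2$. Setting $P=\kappa^2a^2(\delta\rho-3H\delta q)/2k^2$ and $\Pi=\kappa^2a^2\delta\pi$, one finds $y_b=r_c(\Psi-\Phi-\Pi)$, and the last line of (5) becomes $U'=2y_b-4r_c(P+\Psi)$. Together with the first line, these give

$$\Phi+\Psi=-2P-\Pi-\frac{U'}{2r_c},\qquad N(\Psi+P)=P-\frac{k^2U}{6a^2}+\frac{H\dot U}2 .\tag{6}$$

The second line of (5) then becomes

$$\ddot U-(1+\nu)H\dot U+c^2\frac{k^2}{a^2}U-\frac N{r_c}U'=2(2+\nu)P+2\Pi .\tag{7}$$

This is a wave equation along the brane, with speed $c$. No equation of state has been used, so it allows for several fluids, entropy perturbations and anisotropic stress. For dust it is equation (32) of [15].

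### 2.2 Dust on the normal branch

Let $\Delta=(\delta\rho-3H\delta q)/\rho$ be the comoving density contrast. Let $\xi=\delta\rho_{\cal E}/\rho$, where $\delta\rho_{\cal E}=k^4\Omega_{(b)}/3\kappa^2a^5$ is the Weyl density [8]. The exact dust equation, equation (33) of [15], is in our notation

$$\ddot\Delta+2H\dot\Delta=\frac{\kappa^2\rho}2\Big[\Big(1-\frac{1+\nu}N\Big)\Delta+\frac{2+\nu}N\,\xi\Big].\tag{8}$$

By (A.1), the function $H$ solves (8) with $\xi=0$. We can therefore integrate (8) as one does in general relativity [20]. With $j=a^2(H\dot\Delta-\dot H\Delta)/\mu$, and assuming that $\Delta/H\to0$ at the Big Bang, we get

$$\partial_\tau j=K\xi,\qquad K=\frac{2+\nu}{2aN},\qquad \Delta={\cal I}[j]\equiv\mu H\int_{-\infty}^\tau\frac{j\,d\tau'}{a^2H^3}.\tag{9}$$

We label a bulk point by the conformal times $p\le q$ at which its two null rays meet the brane, so that $v=a(p)$ and $u=u_{(b)}(q)$. We write $p=\eta-z$ and $q=\eta+z$. The brane is at $z=0$, where the normal derivative is $a^{-1}\partial_z$. The past of the brane up to time $\eta_1$ is the triangle $0<p\le q\le\eta_1$.

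With $\Omega=3\mu k^{-4}v^{3/2}\psi$, one has $\xi=a^{-1/2}\psi_{(b)}$. Equations (4) and (7) become

$$\psi_{\eta\eta}-\psi_{zz}+W\psi=4\psi_{pq}+W\psi=0,\qquad W=k^2\frac{H(p)}{H(q)},\tag{10}$$

$$\lambda\Big(\frac{\psi_\eta}\lambda\Big)_\eta+\omega^2\psi-\lambda\psi_z=c^2k^2a^{1/2}R_0\,\Delta\qquad(z=0),\tag{11}$$

where

$$R_0=\frac{2+\nu}{3+\nu},\qquad\omega^2=c^2k^2+M,\qquad M=\lambda^2\frac{(N-1)(3N+1+2\nu)}{16N^2}>0 .$$

With ${\cal P}=\kappa^2\rho a^2/2k^2$, the potentials (6) are

$$\Psi=-{\cal P}\Big\{\Delta-\frac1N\Big[\Delta-\xi+\frac{3{\cal H}^2}{k^2}(\xi+\partial_\tau\xi)\Big]\Big\},\tag{12}$$

$$\Phi+\Psi=-{\cal P}\Big\{2\Delta+\frac{3x}{Nk}\Big(a^{-1/2}\psi_z-\frac{{\cal H}\xi}2\Big)\Big\}.\tag{13}$$

By a solution we mean a real $\psi$ of class $C^1$ with continuous $\psi_{pq}$, such that $\psi_{(b)}$ and $\Delta$ are of class $C^2$.

## 3 Energy estimate and initial data at the Big Bang

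### 3.1 A weighted energy

Let us consider the inhomogeneous problem

$$4\psi_{pq}+W\psi=F,\qquad \Big\{\lambda\Big(\frac{\psi_\eta}\lambda\Big)_\eta+\omega^2(\psi-Z)-\lambda\psi_z\Big\}_{(b)}=S .\tag{14}$$

The brane source is split into $S$ and $\omega^2Z$ so that a slowly varying source can be treated without losing a power of $k$.

Take the weight $w=a^{-\gamma}$ with $\gamma\ge1$, evaluated at time $p$ in the bulk, and define

$$E_b=\frac w{2\lambda}\big[\psi_\eta^2+\omega^2(\psi-Z)^2\big]_{(b)},\qquad A=w\Big(\psi_q^2+\frac W4\psi^2\Big),\qquad A^*=w\Big(\psi_p^2+\frac W4\psi^2\Big).$$

Appendix A shows that $w\lambda$, $w\omega^2/\lambda$ and $g\equiv-H_\eta/H$ are all non-increasing in time. The last property gives $W_\eta=W[g(q)-g(p)]\le0$. Multiplying the bulk equation by $w\psi_\eta/2$, we obtain

$$\partial_pA+\partial_qA^*=\frac{w_p}wA+\frac w4W_\eta\psi^2+\frac w2\psi_\eta F\le\frac w2\psi_\eta F .\tag{15}$$

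Multiplying the brane equation by $w\psi_\eta/\lambda$ and using the first two properties, we obtain

$$\frac{dE_b}{d\eta}\le w\psi_\eta\psi_z+\frac w\lambda\big[\psi_\eta S-\omega^2(\psi-Z)Z_\eta\big].\tag{16}$$

In the coordinates $(\eta,z)$, (15) reads $\partial_\eta(A+A^*)+\partial_z(A^*-A)\le w\psi_\eta F$. Since $A^*-A=-w\psi_\eta\psi_z$, the flux through the brane cancels the first term of (16).

Now fix a triangle $\delta\le p\le q\le\eta_*$. Let $E(\eta)$ be the sum of four terms:

- $E_b(\eta)$;
- $\int(A+A^*)dz$ on the slice at time $\eta$;
- $\int A\,dq$ on the part of the side $p=\delta$ later than $\eta$;
- $\int A^*dp$ on the part of the side $q=\eta_*$ earlier than $\eta$.

The last two terms cancel the fluxes through the null sides. The Cauchy-Schwarz inequality then gives $dE/d\eta\le\sqrt{2E}\,{\cal N}$, where

$${\cal N}=\sqrt{w/\lambda}\,\big(|S|+\omega|Z_\eta|\big)+\Big(\int wF^2dz\Big)^{1/2}.\tag{17}$$

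Integrating from $\delta$ to $\eta_*$, we find

$$\Big[E_b(\eta_*)+\int_\delta^{\eta_*}A^*(p,\eta_*)dp\Big]^{1/2}\le\Big[E_b(\delta)+\int_\delta^{\eta_*}A(\delta,q)dq\Big]^{1/2}+\int_\delta^{\eta_*}{\cal N}d\eta .\tag{18}$$

For $\gamma>1$ the flux on the left also controls the integral of $W\psi$ along an incoming ray. Indeed $\int_0^q(W/w)dp=k^2/[(\gamma-1)w(q){\cal H}(q)]$, so that

$$\int_0^qW|\psi|\,dp\le\frac{2k}{\sqrt{(\gamma-1)\,w(q){\cal H}(q)}}\Big(\int_0^qA^*dp\Big)^{1/2}.\tag{19}$$

### 3.2 The growing mode

Let ${\cal F}_\gamma(p)=E_b(p)+\int_p^{\eta_1}A(p,q)\,dq$, computed with $Z=0$. We impose at the Big Bang the conditions

$$j\to\frac56,\qquad\frac\Delta H\to0,\qquad{\cal F}_1(p)\to0\quad\text{as }p\to0 .\tag{20}$$

The first two remove the decaying mode and normalize $\Delta/a\to1$. The third says that no weighted energy enters through the Big Bang or the past Cauchy horizon $p=0$. It is an integrated form of the requirement, used in [13, 16], that $\Omega$ vanish on that horizon.

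*For every $k>0$, equations (8), (10) and (11) have exactly one solution satisfying (20).* We call it the growing mode. It also satisfies ${\cal F}_\gamma(p)\to0$ for $1\le\gamma\le3/2$, and $\psi_q=-\frac14\int_0^pW\psi\,dp'$. These statements are proved in appendix B.

## 4 Evolution of the growing mode from a local equation on the brane

### 4.1 Effective equation and error bounds

Replacing $\xi$ by $R\Delta$ in (8), for a given function $R(\tau,k)$, yields

$$\ddot D+2H\dot D=\frac{\kappa^2\rho}2\Big[1-\frac{1+\nu}N+\frac{2+\nu}NR\Big]D .\tag{21}$$

Its growing solution is $D={\cal I}[j_D]$, with $\partial_\tau j_D=KRD$ and $j_D(-\infty)=5/6$.

For $R=R_0$ the bracket equals $1+1/3\beta$, and (21) is the quasi-static equation of [11, 12]. We call its growing solution $D_0={\cal I}[j_0]$. It does not depend on $k$, and $D_0\asymp\bar a$.

From now on $D$ denotes the growing solution for

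$$R=R_0\Big[\frac{c^2}{c^2+x}-\frac{b\,x^2}{(1+x)^3}\Big],\qquad b=\frac{Y_{\eta\eta}-(2+\nu){\cal H}Y_\eta}{c^2\lambda^2Y}+\frac{g+{\cal H}}{2c^2\lambda},\qquad Y=aR_0D_0 .\tag{22}$$

Our main result is the following.

*Fix $2\le n<5/2$. For all $k>0$ and all $0<\eta\le\eta_1$, the exact growing mode satisfies*

$$|\Delta-D|+|\partial_\tau(\Delta-D)|\le C\,D_0\,\frac{m^n}N,\tag{23}$$

$$\Big|\frac{\delta\rho_{\cal E}}\rho-RD\Big|\le C\,D_0\,m^n .\tag{24}$$

*At any time when $x\le1$, the potentials satisfy*

$$\Psi=-{\cal P}\Big\{D-\frac1N\Big[D-RD+\frac{3{\cal H}^2}{k^2}(1+\partial_\tau)(RD)\Big]+O\Big(\frac{D_0x^n}N\Big)\Big\},\tag{25}$$

$$\Phi+\Psi=-{\cal P}\Big\{2D-\frac{3a}{kr_c}\Big(1+\frac{g+{\cal H}}{2k}\Big)RD+O\Big(\frac{D_0x^n}N\Big)\Big\}.\tag{26}$$

The terms of first order in $x$ reproduce the correction to the ratio of the potentials given in equation (39) of [16]. Since $n$ can be taken larger than two, the second order terms are determined as well. For example, in the limit $f\to1$, $N\to\infty$ of the early matter era one has $b=9/4$, and (22) gives

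$$R=\frac13\Big[1-4\frac{aH}k+7\Big(\frac{aH}k\Big)^2+\dots\Big].$$

The bounds also show that $\Delta$ and $\xi$ are $O(\bar a)$ uniformly in $k$. In position space, the maps from the primordial amplitude to $\Delta$ and $\delta\rho_{\cal E}$ are therefore bounded on every Sobolev space. This does not follow from a mode by mode analysis such as [9].

### 4.2 Derivation of the bounds

We subtract from $\psi$ an approximate solution localized near the brane, estimate the remainder with (18), and close the estimate with (9).

Appendix C constructs from $D$ a function $\psi^a$ supported where $x\le1$ and $z\le1/2\lambda$. It solves (10), and (11) with $D$ in place of $\Delta$, up to residuals

$$F^a=O\big(k^2a^{1/2}\bar a\,x^4e^{-kz/2}\big),\qquad S^a=O\big(k^2a^{1/2}\bar a\,m^4\big).\tag{27}$$

On the brane, with $\xi^a=a^{-1/2}\psi^a_{(b)}$, it satisfies

$$\xi^a-RD=O(\bar am^3),\qquad\partial_\tau(\xi^a-RD)=O(\bar am),\qquad a^{-1/2}\psi^a_z+\Big(k+\frac g2\Big)RD=O(k\bar ax^2),\tag{28}$$

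the last estimate being for $x\le1$.

The remainder $\varphi=\psi-\psi^a$ solves (14) with

$$F=-F^a,\qquad S=-S^a,\qquad Z=\frac{c^2k^2}{\omega^2}a^{1/2}R_0(\Delta-D).$$

Let us set

$$\theta=\frac{m^n}N,\qquad V(\tau)=\sup_{\tau'\le\tau}\frac{|j-j_D|}\theta .$$

For fixed $k$ this supremum is finite, because $j$ and $j_D$ both differ from $5/6$ by at most a $k$-dependent multiple of $1/N$, and $m$ is bounded below on $(0,\eta_1]$. Since $\theta$ is non-decreasing, (A.4) gives

$$|\Delta-D|+|\partial_\tau(\Delta-D)|\le C\bar a\,\theta V .\tag{29}$$

We choose $\gamma=9/4-n/2$, so that $1<\gamma\le5/4$, and compare the energy with the square of

$$B=\sqrt{w/\lambda}\,\max(k,\lambda)\,a^{1/2}\bar a\,m^n .$$

Using $-3f/2\le\nu\le0$ and $0<f\le1$, we find

$$\partial_\tau\ln B=\begin{cases}n-\frac\gamma2+f+(n-\frac12)\nu\ \ge\ \frac{5-2n}8, & x<1,\\[2pt] 1-\frac\gamma2+f+\frac\nu2\ \ge\ \frac38, & x>1.\end{cases}\tag{30}$$

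Hence $\int_{-\infty}^\tau B\,d\tau'\le CB(\tau)$. This is where $n<5/2$ is needed. It means that whatever is excited at horizon entry grows more slowly than the error that we allow.

We now estimate the three terms of ${\cal N}d\eta$, using $d\eta\asymp d\tau/\lambda$ and $\omega\asymp\max(k,\lambda)$.

- The brane residual contributes $O(\sqrt{w/\lambda}\,k\,a^{1/2}\bar a\,m^4/x)\,d\tau$, which is $O(B)\,d\tau$ for both $x\le1$ and $x\ge1$.
- The bulk residual vanishes for $x>1$, and $w(p)\asymp w(\eta)$ on its support. It contributes $O(\sqrt{w/\lambda}\,k\,a^{1/2}\bar a\,x^{7/2})\,d\tau=O(B)\,d\tau$.
- By (29), the term $\omega|Z_\eta|$ contributes $O(BV/N)\,d\tau$.

The initial term of (18) goes to zero with $\delta$. Indeed ${\cal F}_\gamma(\delta)\to0$, the function $\psi^a$ vanishes for small $p$, and $\sqrt{w/\lambda}\,\omega Z=O(BV/N)\to0$. Since $V/N$ is non-decreasing, (18) applied to $\varphi$ yields

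$$\Big[E_b(\eta)+\int_0^\eta A^*(p,\eta)\,dp\Big]^{1/2}\le CB\Big(1+\frac VN\Big).\tag{31}$$

On the brane, $|\varphi|\le|Z|+\omega^{-1}\sqrt{2\lambda E_b/w}$. Together with (28), (29) and (31), this gives

$$|\xi-RD|\le C\bar a\,m^n\Big(1+\frac VN\Big).\tag{32}$$

Finally $\partial_\tau(j-j_D)=K(\xi-RD)$, so that

$$|\partial_\tau(j-j_D)|\le Cf^{1/3}\theta\Big(1+\frac VN\Big).$$

The comparison principle (A.6) then gives $V=O(1)$. Equations (29) and (32) become (23) and (24).

For the potentials we also need the first derivatives of $\varphi$ on the brane. Let $x\le1$. The bound (31) gives $\varphi_\eta=O(ka^{1/2}\bar ax^n)$. Along the incoming ray $q=\eta$ one has

$$\varphi_q(\eta,\eta)=\frac14\int_0^\eta(F-W\varphi)\,dp .$$

The first term is $O(ka^{1/2}\bar ax^4)$ by (27). The second is $O(ka^{1/2}\bar ax^{n-1})$ by (19) and (31). Thus $\varphi_z=2\varphi_q-\varphi_\eta=O(ka^{1/2}\bar ax^{n-1})$. Inserting these estimates and (28) in (12) and (13), and using $x/N=a/kr_c$, we obtain (25) and (26). This completes the derivation.

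The same argument applies to data given on a line $p=\delta>0$. Suppose that $\Delta=D$ and $\dot\Delta=\dot D$ at time $\delta$, and let $E_\delta$ be the initial bracket of (18) for $\varphi$, with $\eta_*=\eta_1$. Since $B$ increases, (23) and (24) hold at later times with $C$ replaced by $C(1+E_\delta^{1/2}/B(\delta))$. In particular $E_\delta=0$ if $\Omega$ and $\dot\Omega_{(b)}$ are set to zero on that line at a time when $x\ge2$. This is the type of bulk data used in the numerical work [16].

### 4.3 Quasi-static approximation and 4D limit

Let us now compare the exact solution with $D_0$. We have $R-R_0=O(m)$ and, by (A.7), $D-D_0=O(\bar am/N)$. Then (24) gives $\xi-R_0D_0=O(\bar am)$, and therefore

$$\partial_\tau(j-j_0)=O(f^{1/3}m/N).$$

Using $m\le1$ and (A.5), we get $j-j_0=O(1/N)$. Using instead $m/N\le a/kr_c$, we get $j-j_0=O(a/kr_c)$. Applying ${\cal I}$ and (A.3), we conclude that for all $k$ and all times

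$$\Big|\frac\Delta{D_0}-1\Big|\le C\min\Big\{\frac1{1+2Hr_c},\ \frac{\bar a}{kr_c}\Big\}.\tag{33}$$

Since $\bar a$ saturates, this remains useful after the mode has left the horizon again in the final de Sitter era. For $x\le1$, equations (25) and (26) give

$$\Phi=-{\cal P}D_0\Big[1+\frac1{3\beta}+O\Big(\frac a{kr_c}\Big)\Big],\qquad\Psi=-{\cal P}D_0\Big[1-\frac1{3\beta}+O\Big(\frac a{kr_c}\Big)\Big].\tag{34}$$

These are the formulae of [11, 12], now with an error bound. The bound is set by the ratio of the physical wavelength to $r_c$.

The rate $1/k$ in (33) cannot be improved. By (22)–(24), the function $J_k=k(j-j_0)$ obeys

$$\partial_\tau J_k=KR_0\Big({\cal I}[J_k]-\frac{\lambda D_0}{c^2}\Big)+e_k,$$

where $e_k\to0$ at each time as $k\to\infty$. The bounds just obtained give $e_k=O(a/r_c)$, which is integrable at $\tau=-\infty$. By dominated convergence and Gronwall's inequality, $J_k$ converges to the solution $j_1$ of the same equation with $e_k=0$ and $j_1(-\infty)=0$. Every term of the iteration series for $j_1$ is negative, so that

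$$\lim_{k\to\infty}k\,(\Delta-D_0)={\cal I}[j_1]<0 .\tag{35}$$

The quasi-static equation thus overestimates the growth at large $k$. As $a\to0$ one finds $j_1\simeq-a/6r_c$ and ${\cal I}[j_1]\simeq-a^2/7r_c$. The leading relative correction in the early matter era is therefore $-a/(7kr_c)$.

We turn last to the limit $r_c\to\infty$. Let $H_{GR}$ and $D_{GR}$ be the Hubble rate and the growing comoving density contrast of general relativity with the same $\mu$ and $\sigma$. Then $D_{GR}$ is given by (9) with $j=5/6$ and $H$ replaced by $H_{GR}$ [20]. One has $H^2/H_{GR}^2=(N-1)/(N+1)$, and (24), (9) and (A.5) give $j=5/6+O(1/N)$. Since $N$ decreases with time, it follows that

$$\sup_{k>0}\Big|\frac\Delta{D_{GR}}-1\Big|\le\frac C{1+2Hr_c}.\tag{36}$$

For $x\le1$, (34) shows that $\Phi$ and $\Psi$ converge at the same rate. The absence of a van Dam-Veltman-Zakharov discontinuity, found in [10] for the equations, thus holds for the growing mode itself, uniformly in $k$.

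These bounds concern the linear theory with dust and tension on the normal branch. We have not treated a radiation component or the self-accelerating branch, for which only (7) applies as it stands. We have not computed numerical values for the constants, and we do not claim that the range $n<5/2$ is optimal.

## Appendix A. Background relations and a comparison principle

### A.1 Background

The Friedmann equation gives $N^2=1+\frac43r_c^2\kappa^2(\rho+\sigma)$. With $h=\dot H/H^2$, it follows that

$$\begin{gathered}
\nu=-\frac{2r_c^2\mu}{a^3N^2}=-\frac32f\,(1-N^{-2}),\qquad h=\frac{\nu N}{N-1},\qquad H^2=\frac{\mu\,(N-1)}{3\bar a^3(N+1)},\\
\partial_\tau f=-3f(1-f),\quad\partial_\tau\nu=-\nu(3+2\nu),\quad\partial_\tau\ln\bar a=f,\quad\partial_\tau\ln\lambda=1+\nu,\\
{\cal H}=\lambda\frac{N-1}{2N},\qquad g=-\frac{\nu\lambda}2=\frac{\mu r_c}{a^2N}.
\end{gathered}\tag{A.1}$$

In particular $-3/2<\nu<0$, $-3<h<0$ and $1/2<c^2<1$. Since $N\ge1+2s_0$, we also have $|\nu|\asymp f$, ${\cal H}\asymp\lambda$ and $M\asymp\lambda^2$.

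The class ${\cal B}$ is an algebra, closed under $\partial_\tau$. By (A.1) it contains the positive powers of $f$, as well as $1/N$, $\nu$, $h$, $c^{\pm2}$, $R_0$, ${\cal H}/\lambda$, $M/\lambda^2$, $(c^2+x)^{-1}$ and $x^2(1+x)^{-3}$.

The monotonicity properties used in section 3 follow from

$$\begin{gathered}
\partial_\tau\ln\frac\lambda a=\nu,\qquad\partial_\tau\ln g=-(2+\nu),\qquad\partial_\tau\ln\frac{c^2}{a\lambda}=-\frac{3\nu^2+8\nu+6}{3+\nu},\\
\partial_\tau\frac M{a\lambda}=\frac\nu{16r_cN}\big[3(N-1)^2+4+\nu(6-4N)\big].
\end{gathered}\tag{A.2}$$

All four expressions are negative. The quadratic $3\nu^2+8\nu+6$ has no real root, and $\nu(6-4N)>-3$. This proves the properties for $\gamma=1$, and hence for all $\gamma\ge1$.

Since $\bar a^{-3}=a^{-3}+\kappa^2\sigma/\mu$, the function $\bar a$ is comparable to the smaller of $a$ and $(\mu/\kappa^2\sigma)^{1/3}$. Using $H^2\asymp\mu/\bar a^3$ in (9), we find

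$${\cal I}[1]\asymp\bar a,\qquad{\cal I}[a]\asymp\bar a^2 .\tag{A.3}$$

Moreover

$$\partial_\tau{\cal I}[j]=h\,{\cal I}[j]+3\bar af^{2/3}\frac{N+1}{N-1}\,j,\qquad\text{so}\qquad|{\cal I}[j]|+|\partial_\tau{\cal I}[j]|\le C\bar a\sup_{\tau'\le\tau}|j| .\tag{A.4}$$

### A.2 Comparison principle

Let $\theta=m^n/N$ with $0\le n\le5/2$. Its logarithmic derivative is $|\nu|$ for $x>1$ and $n+(1-n)|\nu|$ for $x<1$. Both are at least $|\nu|/6$. So $\theta$ is non-decreasing, and it grows exponentially in $\tau$ as long as $f\ge1/2$. Once $f\le1/2$, the factor $f^{1/3}$ decays exponentially. Therefore

$$\int_{-\infty}^\tau f^{1/3}\theta\,d\tau'\le C\theta(\tau).\tag{A.5}$$

In particular, taking $n=0$, the function $K\bar a\asymp f^{1/3}/N$ has integral $O(1/N)$.

Suppose now that $\delta j(-\infty)=0$ and that $V=\sup_{\tau'\le\tau}|\delta j|/\theta$ is finite. Then, for any constant $V_0\geq 0$,

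$$|\partial_\tau\delta j|\le Cf^{1/3}\theta\Big(V_0+\frac VN\Big)\quad\Longrightarrow\quad V=O(V_0).\tag{A.6}$$

Indeed, (A.5) and the monotonicity of $\theta$ give $V\le CV_0+C\int^\tau f^{1/3}N^{-1}V\,d\tau'$. Gronwall's inequality applies because the kernel has a bounded integral.

For any $R\in{\cal B}$, the equation $j_D=5/6+\int KR\,{\cal I}[j_D]\,d\tau$ is of Volterra type with such a kernel. It has a unique bounded solution, and $j_D=O(1)$. Repeated differentiation using (A.4) shows that $D\in\bar a{\cal B}$.

For $R=R_0>0$ one has $j_0\ge5/6$, so $D_0\asymp\bar a$. It follows that the functions $b$ and $R$ of (22) belong to ${\cal B}$.

Finally, $\delta j=j_D-j_0$ obeys $\partial_\tau\delta j=KR\,{\cal I}[\delta j]+K(R-R_0)D_0$. Applying (A.6) with $n=1$, and then (A.4) and its derivative, we get

$$\partial_\tau^i(D-D_0)=O(\bar am/N),\qquad i=0,1,2 .\tag{A.7}$$

## Appendix B. Existence and uniqueness of the growing mode

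In this appendix $k$ and $\eta_1$ are fixed, and constants $C_k$ may depend on all parameters.

Let us first regard $\Delta$ as a given continuous function with $\Delta/\bar a$ bounded, and call $S$ the right-hand side of (11). We multiply $S$ by a cutoff that vanishes for $\eta\le\delta$ and equals one for $\eta\ge2\delta$, and we look for $\psi$ vanishing for $p\le\delta$. Equation (10) is then equivalent to

$$\psi_q(p,q)=-\frac14\int_0^pW\psi\,dp',\qquad\psi(p,q)=\psi_{(b)}(p)+\int_p^q\psi_q\,dq' .\tag{B.1}$$

With $\psi_z=2\psi_q-\psi_\eta$, equation (11) is an ordinary differential equation for $\psi_{(b)}$. Together they form a linear Volterra system with continuous coefficients on a compact triangle, which Picard iteration solves.

Take $F=Z=0$ and $1\le\gamma\le3/2$. Near the Big Bang ${\cal N}d\eta\le C_k\,a^{(9-2\gamma)/4}d\tau$, which is integrable. Apply (18) to the difference of two cutoff solutions. It shows that $\psi_{(b)}$ and its derivative converge locally uniformly as $\delta\to0$, and that the flux of the difference through each line $q=\text{const}$ tends to zero. By (19), with $\gamma>1$, the same convergence holds for $\psi_q$, and then for $\psi$.

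The limit satisfies (B.1) and (11), and so has the required regularity. We call it the retarded solution. From (18) we obtain

$$|\xi(\tau)|\le C_k\,\bar a\sup_{\tau'\le\tau}|\Delta/\bar a| .\tag{B.2}$$

Integrating (15) over $q$ at fixed $p$ and adding (16) gives $d{\cal F}_\gamma/dp\le\sqrt{2{\cal F}_\gamma}\,{\cal N}$ for the cutoff solutions. In the limit ${\cal F}_\gamma(p)^{1/2}\le\int_0^p{\cal N}d\eta$, which tends to zero with $p$.

We now couple this to (9). Let $\xi[j]$ be the retarded response to $\Delta={\cal I}[j]$. The remaining equation is

$$j=\frac56+\int_{-\infty}^\tau K\,\xi[j]\,d\tau' .$$

By (A.4) and (B.2) the integrand is bounded by $C_kf^{1/3}N^{-1}\sup_{\tau''\le\tau'}|j|$. This coefficient is integrable, so the iteration converges to a unique bounded solution. It satisfies (20), and $|j-5/6|\le C_k/N$.

Conversely, take any solution satisfying (20). Then $j$ is bounded and $\Delta={\cal I}[j]$. The difference between $\psi$ and the retarded solution for this $\Delta$ has no sources, and its ${\cal F}_1$ tends to zero. By (18) with $\gamma=1$ it vanishes. Hence $j$ solves the Volterra equation above, which proves uniqueness.

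## Appendix C. Boundary layer expansion

Let $\chi$ be a fixed smooth function equal to one on $[0,1/2]$ and to zero on $[1,\infty)$. With $\zeta=kz$, and with background quantities evaluated at time $\eta$, we set

$$\psi^a=\chi(x)\,\chi(2\lambda z)\,a^{1/2}e^{-\zeta}\sum_{i=0}^3x^iQ_i(\tau,\zeta).\tag{C.1}$$

The $Q_i$ will be polynomials in $\zeta$ with coefficients in $\bar a{\cal B}$.

We have $|(1/{\cal H})_\eta|=|1+h|\le2$, and $z\le1/4{\cal H}$ on the support of (C.1). Hence $\tau$ changes by at most $1/2$ between $\eta$ and $\eta\pm z$. The quantities $a$, $\bar a$, $\lambda$ and $w$ at these times are then comparable. Taylor's theorem gives

$$\frac W{k^2}=\exp\int_{\eta-z}^{\eta+z}g\,d\eta'=1+\sum_{l=1}^3W_l\,(x\zeta)^l+O\big((x\zeta)^4\big),$$

with $W_l\in{\cal B}$ and $W_1=-\nu$.

Define $L_iQ=\lambda^{-2}a^{-1/2}x^{-i}\,\partial_\eta^2(a^{1/2}x^iQ)$. Define $\tilde L_i$ in the same way with $\lambda\partial_\eta\lambda^{-1}\partial_\eta+M$ in place of $\partial_\eta^2$. Both are second order operators in $\tau$ with coefficients in ${\cal B}$. Collecting powers of $x$ in (10) and (11), with $Q_i=0$ for $i<0$, we require

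$$(\partial_\zeta^2-2\partial_\zeta)Q_i=\sum_{l=1}^iW_l\zeta^lQ_{i-l}+L_{i-2}Q_{i-2},\tag{C.2}$$

$$\big\{c^2Q_i+(1-\partial_\zeta)Q_{i-1}+\tilde L_{i-2}Q_{i-2}\big\}_{\zeta=0}=c^2R_0D\,\delta_{i0}.\tag{C.3}$$

Equation (C.2) determines the polynomial $Q_i$ up to its constant term, and (C.3) fixes that term. By induction the coefficients lie in $\bar a{\cal B}$. The first ones are

$$Q_0=R_0D,\qquad Q_1=Q_0\Big[-\frac1{c^2}+\frac\nu4(\zeta+\zeta^2)\Big],\qquad Q_2\big|_{\zeta=0}=\frac{Q_0}{c^4}-\frac1{c^2}\Big(\tilde L_0-\frac\nu4\Big)Q_0 .\tag{C.4}$$

For $Y=aQ$ one has $a\lambda^2\tilde L_0Q=Y_{\eta\eta}-(2+\nu){\cal H}Y_\eta+\lambda{\cal H}Y/2$. Since $-\nu/4=g/2\lambda$, the definition (22) of $b$ says that

$$c^{-2}\Big(\tilde L_0-\frac\nu4\Big)(R_0D_0)=b\,R_0D_0 .$$

By (A.7), the same identity holds for $D$ up to $O(\bar am)$. Thus for $x\le1/2$

$$\xi^a=R_0D\Big[1-\frac x{c^2}+\Big(\frac1{c^4}-b\Big)x^2\Big]+O(\bar ax^3)=RD+O(\bar ax^3).$$

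The other two estimates in (28) follow from the expressions for $Q_0$ and $Q_1$. For $x\ge1/2$ all three follow from $RD\in\bar a{\cal B}$ and the form (C.1).

It remains to check (27). Where both cutoffs equal one, the terms left over in (C.2) and (C.3) are of order $x^4$, and a polynomial in $\zeta$ times $e^{-\zeta}$ is $O(e^{-\zeta/2})$. The cutoff in $z$ acts only where $\zeta\ge1/4x$, and there $e^{-\zeta/4}$ is smaller than a constant times any given power of $x$. The cutoff in $x$ acts only where $x\asymp1$, and there (27) requires no cancellation. For $x\ge1$ we have $\psi^a=0$, and the only residual is $S^a=-c^2k^2a^{1/2}R_0D$. This proves (27).

## References

[1] L. Randall and R. Sundrum, Phys. Rev. Lett. 83 (1999) 4690 [hep-th/9906064].

[2] G. Dvali, G. Gabadadze and M. Porrati, Phys. Lett. B 485 (2000) 208 [hep-th/0005016].

[3] C. Deffayet, Phys. Lett. B 502 (2001) 199 [hep-th/0010186].

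[4] M. A. Luty, M. Porrati and R. Rattazzi, JHEP 0309 (2003) 029 [hep-th/0303116]; K. Koyama, hep-th/0503191.

[5] F. Schmidt, arXiv:0910.0235.

[6] S. Mukohyama, Phys. Rev. D 62 (2000) 084015 [hep-th/0004067].

[7] H. Kodama, A. Ishibashi and O. Seto, Phys. Rev. D 62 (2000) 064022 [hep-th/0004160].

[8] C. Deffayet, Phys. Rev. D 66 (2002) 103504 [hep-th/0205084].

[9] C. Deffayet, hep-th/0409302.

[10] C. Deffayet, Phys. Rev. D 71 (2005) 103501 [gr-qc/0412114].

[11] A. Lue, R. Scoccimarro and G. D. Starkman, Phys. Rev. D 69 (2004) 124015 [astro-ph/0401515].

[12] K. Koyama and R. Maartens, JCAP 0601 (2006) 016 [astro-ph/0511634].

[13] I. Sawicki, Y.-S. Song and W. Hu, astro-ph/0606285; Y.-S. Song, arXiv:0711.2513.

[14] S. Bag, A. Viznyuk, Y. Shtanov and V. Sahni, arXiv:1603.01277.

[15] A. Cardoso, K. Koyama, S. S. Seahra and F. P. Silva, Phys. Rev. D 77 (2008) 083512 [arXiv:0711.2563].

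[16] S. S. Seahra and W. Hu, Phys. Rev. D 82 (2010) 124015 [arXiv:1007.4242].

[17] M. A. Amin, R. V. Wagoner and R. D. Blandford, Mon. Not. R. Astron. Soc. 390 (2008) 131.

[18] E. Vitillaro, arXiv:1506.00910.

[19] M. I. Vishik and L. A. Lyusternik, Uspekhi Mat. Nauk 12, no. 5 (1957) 3.

[20] D. J. Heath, Mon. Not. R. Astron. Soc. 179 (1977) 351.
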